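\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Abelian division fields via complex conjugation]{Abelian division fields of elliptic curves via complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. Gonz\'alez-Jim\'enez and Lozano-Robledo determined the levels $n$ at which $\Q(E[n])$ can be abelian over $\Q$, or equal to $\Q(\zeta_n)$, and the Galois groups that arise. We give a short proof of their theorem. An abelian image of Galois commutes with complex conjugation, and this produces a rational cyclic isogeny of degree $n^2$ or $n^2/4$. After the isogeny theorem of Mazur and Kenku is applied, only the levels $6$, $8$, and $10$ need further study, and we treat them by hand. The proof uses no classification of mod $p$ or $2$-adic images, no computer search, and no separate argument for complex multiplication.
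\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $n\geq 2$, and let $\Q(E[n])\subset\CC$ be the field generated by the coordinates of the $n$-torsion points of $E$. We regard
$$G_n=G_n(E)=\Gal(\Q(E[n])/\Q)$$
as a subgroup of $\Aut(E[n])\cong\GL(2,\Z/n\Z)$. By the Weil pairing, $\Q(E[n])$ contains a primitive $n$-th root of unity $\zeta_n$, and $G_n$ acts on it through the determinant. The group $G_n$ is usually far from commutative, but there are exceptions at small levels. For example:
\begin{itemize}
\item ($n=3$) the cubic $X^3+Y^3+Z^3=0$ has $\Q(E[3])=\Q(\zeta_3)$,
\item ($n=4$) the curve $y^2=x(x-9)(x+16)$ has $\Q(E[4])=\Q(\zeta_4)$,
\item ($n=8$) the same curve has $\Q(E[8])=\Q(\zeta_8,\sqrt3,\sqrt5)$.
\end{itemize}

Paladino \cite{paladino} described the curves with $\Q(E[3])=\Q(\zeta_3)$, and Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{gjlr} classified the abelian division fields of every level. Their result is an ingredient in Chou's determination of torsion over $\Q^{\mathrm{ab}}$ \cite{chou}. It has analogues for CM curves \cite{hlr}, for nilpotent division fields \cite{dr}, and for prime levels over number fields \cite{ag,kim}. The purpose of this article is to give a simpler proof of the whole classification.

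\begin{thm}[Gonz\'alez-Jim\'enez, Lozano-Robledo, {\cite[Theorem 1.1]{gjlr}}]\label{thm-main}
Let $E/\Q$ be an elliptic curve, and let $n\geq2$. If $G_n$ is abelian, then $n\in\{2,3,4,5,6,8\}$ and, up to isomorphism, $G_n$ appears in the corresponding row below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||l|}
\hline
$n$ & $G_n$\\
\hline
$2$ & $\{0\}$, \ $\Z/2\Z$, \ $\Z/3\Z$\\
$3$ & $\Z/2\Z$, \ $(\Z/2\Z)^2$\\
$4$ & $\Z/2\Z$, \ $(\Z/2\Z)^2$, \ $(\Z/2\Z)^3$, \ $(\Z/2\Z)^4$\\
$5$ & $\Z/4\Z$, \ $\Z/2\Z\times\Z/4\Z$, \ $(\Z/4\Z)^2$\\
$6$ & $(\Z/2\Z)^2$, \ $(\Z/2\Z)^3$\\
$8$ & $(\Z/2\Z)^4$, \ $(\Z/2\Z)^5$, \ $(\Z/2\Z)^6$\\
\hline
\end{tabular}
\end{center}
The equality $\Q(E[n])=\Q(\zeta_n)$ forces $n\in\{2,3,4,5\}$. Every entry of the table is attained by curves with infinitely many different $j$-invariants.
\end{thm}

The proof in \cite{gjlr} combines the theorems of Mazur and Kenku on rational isogenies with several other tools. Odd primes are handled through the list of maximal subgroups of $\GL(2,\Z/p\Z)$. Powers of $2$ are handled by a computer search through the $1208$ possible $2$-adic images found by Rouse and Zureick-Brown \cite{rzb}. The thirteen CM $j$-invariants are examined separately. The proof also uses the rational points on a curve of genus $3$, and the classification of torsion over quadratic fields.

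Of these ingredients we keep only the list of degrees of rational cyclic isogenies (Theorem \ref{thm-isog}). That theorem is deep, and we quote it, as \cite{gjlr} does. Some input of this kind is unavoidable, because a rational cyclic isogeny of degree $p^2$ factors through a curve with diagonal $G_p$. The other facts that we quote are classical.

Two observations shorten the proof. First, the centralizer of complex conjugation can be written down modulo any $n$, even or odd. This leaves only $n\in\{2,3,4,5,6,8,10\}$, and it gives the groups for $n\leq 5$. Second, if $y^2=f(x)$ has abelian $G_8$, then the distances between the complex roots of $f$ are rational, and their ratios are squares. This leads to the following description of level $8$, which takes the place of the computer search.

\begin{thm}\label{thm-eight}
Let $E/\Q$ be an elliptic curve. Then $G_8$ is abelian if and only if $E$ has a model
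$$y^2=x(x-da^2)(x+db^2),$$
where $d\in\Q^\times$ and $a,b,c$ are coprime positive integers with $a^2+b^2=c^2$. In this case,
$$\Q(E[8])=\Q\bigl(\zeta_8,\sqrt a,\sqrt b,\sqrt c,\sqrt d\bigr).$$
\end{thm}

Section \ref{sec-prior} states the results that we quote. Section \ref{sec-prelim} contains the argument with complex conjugation, and the levels $6$ and $10$. Theorem \ref{thm-eight} is proved in Section \ref{sec-eight}. In Section \ref{sec-main} we deduce the restrictions on $n$ and $G_n$, and in Section \ref{sec-param} we realize each group. The Appendix lists the families used.

\section{Prior literature}\label{sec-prior}

A subgroup of $E(\overline\Q)$ is called \emph{stable} if $\Gal(\overline\Q/\Q)$ preserves it. Thus $G_m$ is diagonalizable exactly when $E[m]$ is the direct sum of two stable cyclic subgroups of order $m$.

\begin{thm}[Mazur, \cite{mazur}; Kenku, \cite{kenku} and the references there]\label{thm-isog}
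If an elliptic curve over $\Q$ has a stable cyclic subgroup of order $N$, then $N\leq19$ or $N\in\{21,25,27,37,43,67,163\}$.
\end{thm}

We only use that $N\neq 50$, and that $N\neq m^2$ for $m\geq6$. Next we record four curves of rank zero.

\begin{prop}[see {\cite[Table 1]{cremona}}]\label{prop-rank0}
Every affine rational point on the curves
$$y^2=x^3-x,\qquad 2y^2=x^3-x,\qquad y^2=x^3-27,\qquad y^2=x(x^2+22x+125)$$
has $y=0$.
\end{prop}

These are models of \texttt{32a2}, \texttt{64a1}, \texttt{36a3}, and \texttt{20a3}. The first two cases say that $1$ and $2$ are not congruent numbers, and the third is Euler's theorem on $X^3+Y^3=2Z^3$.

We write $\Delta$, $c_4$, $c_6$ for the usual invariants of a Weierstrass model, so that
$$c_6^2=c_4^3-1728\Delta\qquad\text{and}\qquad j-1728=c_6^2/\Delta.$$
The group $G_2\subseteq S_3$ lies in $A_3$ if and only if $\Delta$ is a square. The field $\Q(E[3])$ contains the cube roots of $\Delta$ (see \cite[\S5.3]{serre}). We also need the criterion for halving a point.

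\begin{prop}[{\cite[Theorem 4.2]{knapp}}]\label{prop-halve}
Let $K$ be a number field, let $e_1,e_2,e_3\in K$ be distinct, and let $P=(x_0,y_0)$ be a $K$-point of $E:y^2=(x-e_1)(x-e_2)(x-e_3)$. Then $P\in2E(K)$ precisely when each $x_0-e_k$ is a square in $K$.
\end{prop}

Since $E[2]\subseteq E(K)$, it follows that every $Q$ with $2Q=P$ satisfies
\begin{equation}\label{eq-half}
K(Q)=K\bigl(\sqrt{x_0-e_1},\sqrt{x_0-e_2},\sqrt{x_0-e_3}\bigr).
\end{equation}

Finally, the modular curves $X_0(5)$, $X(5)$, and $X_s(5)$ are projective lines over $\Q$. We use this in the following form. See \cite{maier} for (1), \cite{rubin} for (2), and \cite[Chapter 6]{shimura} and \cite{zywina} for (3).

\begin{prop}\label{prop-five}
The following statements hold.
\begin{enumerate}
\item If $E/\Q$ has a stable subgroup of order $5$, then $j(E)=(t^2+10t+5)^3/t$ for some $t\in\Q^\times$.
\item There is an elliptic curve over $\Q(t)$, with non-constant $j$-invariant, whose $5$-torsion is isomorphic to $\Z/5\Z\times\mu_5$ as a Galois module.
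\item Let $j$ be an indeterminate, and let $\mathcal E/\Q(j)$ have invariant $j$. The $5$-division field of $\mathcal E$ has Galois group $\GL(2,\Z/5\Z)$ over $\Q(j)$, and the fixed field of the diagonal subgroup is a rational function field $\Q(t)$.
\end{enumerate}
\end{prop}

\section{Preliminary results}\label{sec-prelim}

Let $\tau$ denote complex conjugation. In \cite[Propositions 3.6 and 3.7]{gjlr}, it is used to study abelian subgroups of the normalizers of Cartan subgroups. We apply it directly, at an arbitrary level. The two normal forms for $\tau$ below are well known; see \cite[\S5.2]{clark} and \cite{bgn} for other consequences of a real embedding for isogenies.

\begin{prop}\label{prop-conj}
Suppose that $G_n(E)$ is abelian, and put $m=n/\gcd(n,2)$.
\begin{enumerate}
\item There is a curve $E'$, isogenous to $E$ over $\Q$, such that $G_m(E')$ is diagonalizable. If $n$ is odd, we may take $E'=E$.
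\item If $n=4$, then $G_4\cong(\Z/2\Z)^k$ with $1\leq k\leq4$, and $G_2$ is generated by $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
A real invariant differential gives an isomorphism $E(\CC)\cong\CC/\Lambda$ that commutes with $\tau$, and hence $E[n]\cong\Lambda/n\Lambda$. On $\Lambda$, the involution $\tau$ has determinant $-1$. So there is a basis with $\tau\omega_1=\omega_1$ and $\tau\omega_2=\varepsilon\omega_1-\omega_2$, for some $\varepsilon\in\Z$. Adding $\omega_1$ to $\omega_2$ changes $\varepsilon$ by $2$, so we may assume $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, then $\tau$ interchanges the basis vectors $\omega_2$ and $\omega_1-\omega_2$. Therefore $E[n]$ has a basis $\{P,Q\}$ in which
$$\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{or}\qquad\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
By hypothesis, every $g\in G_n$ commutes with $\tau$.

In the first case, the off-diagonal entries of $g$ are killed by $2$, so they vanish modulo $m$. This gives (1) with $E'=E$. If $n=4$, then $G_2$ is trivial, and $G_4$ lies in the group of matrices congruent to $1$ modulo $2$, which is $(\Z/2\Z)^4$.

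In the second case, $g=\alpha+\beta\tau$ with $\alpha,\beta\in\Z/n\Z$. Hence $\langle P+Q\rangle$ and $\langle P-Q\rangle$ are stable cyclic subgroups of order $n$. Their intersection is $W=\{k(P+Q):2k\equiv 0\bmod n\}$, of order $\gcd(n,2)$. Their images in $E'=E/W$ are stable, are cyclic of order $m$, and meet trivially. This gives (1). If $n=4$, then $\det g=\alpha^2-\beta^2$ is odd, so exactly one of $\alpha,\beta$ is odd. Thus $g\equiv1$ or $\tau$ modulo $2$, there are at most $8$ choices for $g$, and $g^2=\alpha^2+\beta^2+2\alpha\beta\tau=1$.

In both cases $\tau\neq1$ in $G_4$, so $k\geq1$.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{lem-square}
Suppose that $E[m]=C\oplus C'$, with $C$ and $C'$ stable and cyclic of order $m$. Then $E/C$ has a stable cyclic subgroup of order $m^2$.
\end{lemma}

\begin{proof}
Choose $R$ such that $mR$ generates $C'$. The stable group $[m]^{-1}(C')$ has order $m^3$, and it equals $\langle R\rangle+E[m]=\langle R\rangle+C$. Its image in $E/C$ is therefore cyclic of order $m^2$.
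\end{proof}

\begin{lemma}\label{lem-twist}
Suppose that $n\geq 3$ and $-1\notin G_n(E)$, and let $E^d$ be the quadratic twist of $E$ by $d\in\Q^\times$. Then $\Q(E^d[n])=\Q(E[n],\sqrt d)$. In particular, $G_n(E^d)\cong G_n(E)\times\Z/2\Z$ if $\sqrt d\notin\Q(E[n])$.
\end{lemma}

\begin{proof}
An automorphism $\sigma$ acts on $E^d[n]$ as $\chi(\sigma)\rho(\sigma)$, where $\chi(\sigma)=\sigma(\sqrt d)/\sqrt d$ and $\rho$ is the action on $E[n]$. Since $\rho(\sigma)\neq-1$, the product is trivial exactly when both factors are.
\end{proof}

Note that $-1\notin G_n$ whenever $\Q(E[k])=\Q(\zeta_k)$ for some divisor $k\geq3$ of $n$, because the determinant is then injective on $G_k$.

We now turn to the levels $6$ and $10$. The curve $y^2=x^3-27$ is used in \cite[Lemma 3.12]{gjlr} to exclude a cyclic cubic $2$-division field at level $6$. It also excludes the fields $\Q$ and $\Q(\sqrt{-3})$.

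\begin{lemma}\label{lem-six}
If $G_6$ is abelian, then $\Q(E[2])$ is a quadratic field different from $\Q(\sqrt{-3})$.
\end{lemma}

\begin{proof}
The real cube root $\delta$ of $\Delta$ lies in the abelian field $\Q(E[3])$, so it is rational. This holds for every model of $E$. If the lemma fails then, as $G_2\neq S_3$, one of two things happens.
\begin{enumerate}
\item $\Delta$ is a square. Then $\Delta=d^6$ with $d\in\Q^\times$, and the point $\bigl(c_4/(4d^2),c_6/(8d^3)\bigr)$ lies on $y^2=x^3-27$. By Proposition \ref{prop-rank0}, $c_6=0$.
\item $\Q(E[2])=\Q(\sqrt{-3})$. Then $E$ has a model $y^2=x(x^2+Ax+B)$ with $A^2-4B=-3d^2$ and $d\in\Q^\times$. Here $\delta^3=\Delta=-48B^2d^2$, and so
$$(-12B/\delta)^3-27=(36B-27d^2)/d^2=(3A/d)^2.$$
By Proposition \ref{prop-rank0}, $A=0$.
\end{enumerate}
In either case $E$ has a model $y^2=x^3+Bx$. Its $3$-division polynomial $3(x^2+B)^2-4B^2$ has no rational root, because $3$ is not a square. So $E$ has no stable subgroup of order $3$, contrary to Proposition \ref{prop-conj} with $n=3$.
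\end{proof}

In the next proof, the isogeny of degree $50$ is taken from \cite[Lemma 3.13]{gjlr}. The fact that a $5$-isogeny is incompatible with a square discriminant appears in \cite{gj}; we include the argument.

\begin{lemma}\label{lem-ten}
There is no elliptic curve over $\Q$ with abelian $G_{10}$.
\end{lemma}

\begin{proof}
Suppose that $G_{10}(E)$ is abelian. By Proposition \ref{prop-conj} with $n=5$, and Lemma \ref{lem-square}, there is a stable $C\subset E$ of order $5$ such that $E/C$ has a stable cyclic subgroup of order $25$. If $E$ had a rational point of order $2$, then so would $E/C$, and we would get a stable cyclic subgroup of order $50$. Theorem \ref{thm-isog} forbids this. Hence $G_2=A_3$, so $\Delta$ is a square, and so is $j-1728=c_6^2/\Delta$. By Proposition \ref{prop-five}(1),
$$j-1728=\frac{(t^2+22t+125)(t^2+4t-1)^2}{t}$$
for some $t\in\Q^\times$. Neither quadratic has a rational root. Thus $t(t^2+22t+125)$ is a non-zero square, which contradicts Proposition \ref{prop-rank0}.
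\end{proof}

\section{Abelian division fields of level 8}\label{sec-eight}

In this section $E$ is given by $y^2=f(x)$, with $f\in\Q[x]$ a monic cubic. Applying \eqref{eq-half} to the points of order $2$ gives the familiar formula
\begin{equation}\label{eq-four}
\Q(E[4])=\Q(E[2])\bigl(\sqrt{e-e'}\ :\ e,e'\text{ roots of }f\bigr).
\end{equation}
Halving once more gives generators for $\Q(E[8])$. They are a variant of those found by Yelton \cite{yelton}. Repeated halving is also the method of Fujita \cite{fujita}, whose study of torsion over polyquadratic fields covers the curves of Theorem \ref{thm-eight}.

\begin{lemma}\label{lem-gens}
For a root $e$ of $f$, let $e',e''$ be the other two roots in either order, choose $u,v$ with $u^2=e-e'$ and $v^2=e-e''$, and put
$$F_e=\Q(E[4])\bigl(\sqrt{uv},\sqrt{u(u+v)}\bigr).$$
Then $\Q(E[8])$ is the compositum of any two of the three fields $F_e$.
\end{lemma}

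\begin{proof}
With $X=x-e$, we have $f(x)=X(X+u^2)(X+v^2)$, and
$$f(x)-(u+v)^2X^2=X(X-uv)^2.$$
So the line $y=(u+v)X$ passes through $(e,0)$ and is tangent to $E$ at $P_e=(e+uv,\,uv(u+v))$. Thus $2P_e=(e,0)$. Subtracting the three roots from $x(P_e)$ gives $uv$, $u(u+v)$, and $v(u+v)$, whose product is a non-zero square in $\Q(E[4])$. By \eqref{eq-half}, a point $Q_e$ with $2Q_e=P_e$ generates $F_e$ over $\Q(E[4])$. Any two of the points $Q_e$ form a basis of $E[8]$, since any two of the points $4Q_e$ form a basis of $E[2]$.
\end{proof}

\begin{lemma}\label{lem-abs}
Let $z\in\CC$ lie in an abelian extension of $\Q$. If $|z|^4\in\Q$, then $|z|^2\in\Q$.
\end{lemma}

\begin{proof}
Each automorphism $\sigma$ of the extension sends $|z|^2$ to $\pm|z|^2$. Since $\sigma$ commutes with $\tau$, we have $\sigma(|z|^2)=|\sigma(z)|^2\geq0$. So $\sigma$ fixes $|z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eight}]
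Suppose that $G_8$ is abelian. By Proposition \ref{prop-conj}(2), either all roots of $f$ are rational, or one is rational and the other two are non-real. In both cases, the squares of the distances between the roots are rational. Use the notation of Lemma \ref{lem-gens}. Lemma \ref{lem-abs} with $z=u$ shows that each distance $|e-e'|$ is rational. Then Lemma \ref{lem-abs} with $z=\sqrt{uv}$ shows that
\begin{equation}\label{eq-dist}
|e-e'|\cdot|e-e''|\ \text{ is a square in }\Q,\text{ for every root }e.
\end{equation}

Assume first that two roots are non-real. After a translation, the roots are $0$ and $\alpha\pm\beta i$, with $\alpha\in\Q$ and $\beta>0$. The distances $2\beta$ and $\gamma=\sqrt{\alpha^2+\beta^2}$ are rational, and $2\beta\gamma=w^2$ with $w\in\Q$ by \eqref{eq-dist}. The rational number $x=\gamma/\beta\geq1$ satisfies
$$x^3-x=\frac{\gamma\alpha^2}{\beta^3}=2\left(\frac{w\alpha}{2\beta^2}\right)^2.$$
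Proposition \ref{prop-rank0} gives $x=1$. Then $w^2=2\beta^2$, which is absurd.

Hence the roots are rational numbers $e_1>e_2>e_3$, and we may assume $e_2=0$. By \eqref{eq-dist}, we can write
$$e_1-e_2=da^2,\qquad e_2-e_3=db^2,\qquad e_1-e_3=dc^2,$$
with $d\in\Q^\times$ and coprime positive integers $a,b,c$. Then $a^2+b^2=c^2$, and $E$ has the required model.

Conversely, let $E$ have such a model. The substitution $(a,b,d)\mapsto(b,a,-d)$ changes neither the model nor the field in the statement, so we may assume that $b$ is even. Then
\begin{equation}\label{eq-triple}
a=r^2-s^2,\qquad b=2rs,\qquad c=r^2+s^2
\end{equation}
for some integers $r>s>0$. First let $d=1$. The differences of the roots are $\pm a^2,\pm b^2,\pm c^2$, so $\Q(E[4])=\Q(i)$ by \eqref{eq-four}. Apply Lemma \ref{lem-gens} with $(u,v)=(a,c)$ at the root $a^2$, and with $(u,v)=(ib,ic)$ at the root $-b^2$. Since $a+c=2r^2$ and $b+c=(r+s)^2$, we obtain
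$$\Q(E[8])=\Q\bigl(i,\sqrt{ac},\sqrt{2a},\sqrt{bc},\sqrt b\bigr)=\Q\bigl(\zeta_8,\sqrt a,\sqrt b,\sqrt c\bigr).$$
As $\Q(E[4])=\Q(\zeta_4)$, Lemma \ref{lem-twist} applies and gives the formula for every $d$. In particular, $G_8$ is abelian.
\end{proof}

It remains to find the degree of this field.

\begin{lemma}\label{lem-degree}
Let $a,b,c$ be coprime positive integers with $a^2+b^2=c^2$. At most one of them is a square or twice a square. The degree of $\Q(\zeta_8,\sqrt a,\sqrt b,\sqrt c)$ is $16$ if one of them is, and $32$ otherwise.
\end{lemma}

\begin{proof}
We may assume \eqref{eq-triple}. At $x=c/b$, $c/a$, and $r/s$, the polynomial $x^3-x$ takes the values
$$bc\,(a/b^2)^2,\qquad ac\,(b/a^2)^2,\qquad 2ab/(2s^2)^2.$$
By Proposition \ref{prop-rank0}, none of $bc$, $ac$, $ab$ is a square or twice a square. This proves the first claim. Any of $a,b,c$ that is not a square or twice a square contains an odd prime to an odd power, and this prime does not divide the other two. So these numbers, together with $-1$ and $2$, are independent modulo squares. The second claim follows.
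\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We now prove all of Theorem \ref{thm-main} except its last sentence, which is proved in Section \ref{sec-param}.

\begin{thm}\label{thm-main1}
Let $E/\Q$ be an elliptic curve, and let $n\geq 2$. If $G_n$ is abelian, then $n$ and $G_n$ appear in the table of Theorem \ref{thm-main}. If $\Q(E[n])=\Q(\zeta_n)$, then $n\leq5$.
\end{thm}

\begin{proof}
Suppose that $G_n$ is abelian, and let $m=n/\gcd(n,2)$. By Proposition \ref{prop-conj} and Lemma \ref{lem-square}, some elliptic curve over $\Q$ has a stable cyclic subgroup of order $m^2$. Theorem \ref{thm-isog} gives $m\leq5$, so $n\in\{2,3,4,5,6,8,10\}$. Lemma \ref{lem-ten} removes $n=10$. The groups are found as follows.
\begin{itemize}
\item ($n=2$) The abelian subgroups of $S_3$ have order $1$, $2$, or $3$.
\item ($n=3,5$) By Proposition \ref{prop-conj}(1), $G_n$ embeds in $(\Z/(n-1)\Z)^2$. The determinant maps it onto a cyclic group of order $n-1$. This leaves the listed groups.
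\item ($n=4$) This is Proposition \ref{prop-conj}(2).
\item ($n=6$) By Lemma \ref{lem-six}, $G_6\subseteq G_2\times G_3$ embeds in $(\Z/2\Z)^3$. Its order is at least $4$, since $\Q(E[6])$ contains the distinct quadratic fields $\Q(E[2])$ and $\Q(\sqrt{-3})$.
\item ($n=8$) By Theorem \ref{thm-eight} and Lemma \ref{lem-degree}, $\Q(E[8])$ is polyquadratic of degree $16$, $32$, or $64$.
\end{itemize}
Finally, if $\Q(E[n])=\Q(\zeta_n)$, then $G_n$ is abelian of order $\varphi(n)$. We have just seen that this order is at least $4>\varphi(6)$ for $n=6$, and at least $16>\varphi(8)$ for $n=8$. Hence $n\leq5$.
\end{proof}

\section{Parametrizations}\label{sec-param}

In each family below, the $j$-invariant is a non-constant rational function of a parameter that takes infinitely many values. So each family contains infinitely many $j$-invariants. By a \emph{general twist} of $E$ we mean a twist $E^d$ with $\sqrt d\notin\Q(E[n])$. It has the same $j$-invariant as $E$ and, if $-1\notin G_n(E)$, its group is $G_n(E)\times\Z/2\Z$ by Lemma \ref{lem-twist}. The families of Shanks, Hesse, and Klein, and the curve $X_s(5)$, serve the same purpose in \cite[\S6]{gjlr}.

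\subsection{$\Q(E[2])$}
The curve
$$L_t:y^2=x(x-1)(x+t),\qquad j=\frac{256(t^2+t+1)^3}{t^2(t+1)^2},$$
has trivial $G_2$ for every rational $t>0$. The group $\Z/2\Z$ is attained by the curves of Section \ref{sec-Q6}, by Lemma \ref{lem-six}. For $t\in\Z$, consider the curve defined by Shanks' cubic \cite{shanks},
$$S_t:y^2=x^3-tx^2-(t+3)x-1,\qquad j=256(t^2+3t+9).$$
The cubic is irreducible, since $\pm1$ are not roots, and its discriminant is $(t^2+3t+9)^2$. So $G_2\cong\Z/3\Z$.

\subsection{$\Q(E[3])$}
For rational $t\neq1$, take the Hesse cubic with origin $(1:-1:0)$,
$$H_t:X^3+Y^3+Z^3=3tXYZ,\qquad j=\frac{27t^3(t^3+8)^3}{(t^3-1)^3}.$$
Its $3$-torsion points are its nine flexes, which are the points with $XYZ=0$. So $\Q(H_t[3])=\Q(\zeta_3)$, and $G_3\cong\Z/2\Z$. A general twist gives $(\Z/2\Z)^2$.

\subsection{$\Q(E[4])$}\label{sec-Q4}
For an even integer $r\geq2$, the integers $(a,b,c)=(r^2-1,2r,r^2+1)$ are coprime and satisfy $a^2+b^2=c^2$. Put
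$$E_r:y^2=x(x-a^2)(x+b^2),$$
which is isomorphic to $L_{b^2/a^2}$. By \eqref{eq-four}, $\Q(E_r[4])=\Q(\zeta_4)$, so $G_4\cong\Z/2\Z$. A general twist gives $(\Z/2\Z)^2$.

Now let $t\equiv2\bmod4$ be a positive integer, so that $t$ and $t+1$ are coprime non-squares. By \eqref{eq-four},
$$\Q(L_t^d[4])=\Q\bigl(i,\sqrt t,\sqrt{t+1},\sqrt d\bigr).$$
The group is $(\Z/2\Z)^3$ for $d=1$, and $(\Z/2\Z)^4$ for a general twist.

\subsection{$\Q(E[5])$}
All but finitely many rational specializations $K_t$ of Klein's curve in Proposition \ref{prop-five}(2) have $5$-division field $\Q(\zeta_5)$, so $G_5\cong\Z/4\Z$. A general twist gives $\Z/2\Z\times\Z/4\Z$.

Over the field $\Q(t)$ of Proposition \ref{prop-five}(3), the $5$-division field of $\mathcal E$ has as Galois group the full diagonal group $(\Z/4\Z)^2$. By Hilbert's irreducibility theorem, infinitely many rational specializations $\mathcal E_t$ have this same group.

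\subsection{$\Q(E[6])$}\label{sec-Q6}
Let $t=(s^3+2)/(3s)$, with $s\geq2$ an integer. Then $t>1$, and the point $(1:1:s)$ lies on $H_t$. It has order $2$, because negation on $H_t$ interchanges $X$ and $Y$. So $G_6\subseteq G_2\times G_3$ is abelian of order at most $4$, and Theorem \ref{thm-main1} gives $G_6\cong(\Z/2\Z)^2$. Since $\Q(H_t[3])=\Q(\zeta_3)$, a general twist gives $(\Z/2\Z)^3$.

\subsection{$\Q(E[8])$}
For the curve $E_r$ of Section \ref{sec-Q4}, the numbers $a=r^2-1$ and $c=r^2+1$ are odd non-squares, and $b=2r$. Let $k\geq1$. By Theorem \ref{thm-eight} and Lemma \ref{lem-degree}, $G_8\cong(\Z/2\Z)^4$ if $r=2^k$, and $G_8\cong(\Z/2\Z)^5$ if $r=3\cdot2^k$. A general twist of the latter curve gives $(\Z/2\Z)^6$. This completes the proof of Theorem \ref{thm-main}.

\section{Appendix: Table of families}

The table collects the families of Section \ref{sec-param}. A dash marks a twist that is not needed.

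\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
$n$ & Family & $G_n$ & $G_n$ for a general twist\\
\hline\hline
$2$ & $L_t$ & $\{0\}$ & --\\
 & $H_t$, \ $t=(s^3+2)/(3s)$ & $\Z/2\Z$ & --\\
 & $S_t$ & $\Z/3\Z$ & --\\
\hline
$3$ & $H_t$ & $\Z/2\Z$ & $(\Z/2\Z)^2$\\
\hline
$4$ & $E_r$ & $\Z/2\Z$ & $(\Z/2\Z)^2$\\
 & $L_t$, \ $t\equiv2\bmod4$ & $(\Z/2\Z)^3$ & $(\Z/2\Z)^4$\\
\hline
$5$ & $K_t$ & $\Z/4\Z$ & $\Z/2\Z\times\Z/4\Z$\\
 & $\mathcal E_t$, \ $t$ outside a thin set & $(\Z/4\Z)^2$ & --\\
\hline
$6$ & $H_t$, \ $t=(s^3+2)/(3s)$ & $(\Z/2\Z)^2$ & $(\Z/2\Z)^3$\\
\hline
$8$ & $E_r$, \ $r=2^k$ & $(\Z/2\Z)^4$ & --\\
 & $E_r$, \ $r=3\cdot2^k$ & $(\Z/2\Z)^5$ & $(\Z/2\Z)^6$\\
\hline
\end{tabular}
\end{center}

\end{document}
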